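\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Completing a matrix of rank $r$ from $2r$ entries in each row and column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kir\'aly, Theran and Tomioka conjectured that a generic square matrix of rank $r$ is determined, up to finitely many possibilities, by a random pattern of $2r$ entries in each row and column. We prove this for every fixed $r\geq 2$. We show that w.h.p. the completion is in fact unique, and that it stays finite when $r^2$ random entries are discarded, which leaves exactly as many entries as there are parameters. More generally, a random pattern with $k$ entries in each row and $\ell$ in each column is finitely completable w.h.p. if and only if $1/k+1/\ell\leq 1/r$. The proof has parallels with the reduction and drift arguments used for matchings in random cubic graphs.
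\end{abstract}

\section{Introduction}
Suppose that some entries of an $n_1\times n_2$ matrix of rank $r$ are revealed. Their positions form a bipartite graph $G$ on the rows and columns, called the {\em mask}. Let $V$ be its vertex set and $n=n_1+n_2$. A matrix $M$ is {\em generic} if $M_{uw}=p_u\cdot p_w$, where the $rn$ coordinates of the vectors $p_x\in\mathbb{R}^r$, $x\in V$, are algebraically independent over $\Q$. A {\em completion} is a complex matrix of rank at most $r$ that agrees with $M$ on the edges of $G$. The mask is {\em finitely} (respectively {\em uniquely}) {\em completable} if every generic $M$ has finitely many completions (respectively one). Matrices of rank $r$ depend on $rn-r^2$ parameters, so at least this many entries are needed.

Singer and Cucuringu \cite{SC} connected this question with the rigidity of frameworks, and Kir\'aly, Theran and Tomioka \cite{KTT} developed its algebraic theory; see also Kalai, Nevo and Novik \cite{KNN}. If entries of a square matrix are sampled independently, then order $n\log n$ of them are needed just to meet every row. Regular masks avoid this loss. It was conjectured in \cite{KTT} that a random $2r$-regular mask is finitely completable w.h.p., and that it remains so after the deletion of $r^2$ random edges.

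Earlier results need more entries. Pimentel-Alarc\'on, Boston and Nowak \cite{PBN} use $O(\max\{r,\log n\})$ random entries in each column, and Bhojanapalli and Jain \cite{BJ} use regular masks with a large spectral gap. The closest result that we know is that of Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}. They show that there is $k_r=O(r^3)$ such that every $k_r$-connected mask is finitely completable, which gives the first part of the conjecture with $k_r$ in place of $2r$. There is a parallel question about the rigidity of random regular graphs in $\mathbb{R}^d$, which concerns a different matroid. Jackson, Servatius and Servatius \cite{JSS} settled the planar case, Krivelevich, Lew and Michaeli \cite{KLM} showed that degree $501d$ suffices, and Peled \cite{Pel} found the rank up to a factor $1+o(1)$.

In this paper we settle the conjecture, and we treat rectangular matrices and uniqueness as well. All asymptotics are for $n\to\infty$ with $r,k,\ell$ fixed. We prove the following:
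\begin{thm}\label{main}
Let $r\geq2$. Let $G$ be a uniformly random mask in which every row has degree $k$ and every column has degree $\ell$.
\begin{enumerate}[(a)]
\item If $1/k+1/\ell\leq 1/r$ then w.h.p. $G$ is finitely completable, and it remains so when $r^2$ uniformly random edges are deleted.
\item If $1/k+1/\ell\leq 1/r$ and $k,\ell\geq r+2$ then w.h.p. $G$ is uniquely completable.
\item If $1/k+1/\ell>1/r$ then $G$ is not finitely completable for large $n$, and w.h.p. the revealed entries of a generic matrix are algebraically independent.
\end{enumerate}
\end{thm}
The conjecture is the case $k=\ell=2r$ of Part (a), and Part (b) also covers this case. Here $G$ has $rn$ edges, so $r^2$ cannot be increased. The restriction $r\geq 2$ is necessary: in rank one, completability is connectivity, and a random 2-regular mask is disconnected w.h.p.

\section{The Reduction}
A dependence among the revealed entries is witnessed by a {\em stress}, a weighting of the edges that is in equilibrium at every vertex. We take the support of a stress apart in the manner of Karp and Sipser \cite{KS}, using two kinds of step.
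\begin{enumerate}[(1)]
\item An {\em edge removal} deletes an edge of a cycle. To undo it we need to be told the edge and its weight.
\item A {\em vertex-1 removal} deletes a vertex of degree one. This step is forced. Over a suitable finite field, equilibrium at the vertex determines both the weight of its last edge and the vertex at the other end.
\end{enumerate}

\subsection{Idea of proof}
Our argument has parallels with the plan that Anastos and Frieze \cite{AF} used for perfect matchings in random cubic graphs. They repeatedly delete an edge and make the forced moves at the vertices of low degree that result, in such a way that the graph stays uniformly random. They show that mistakes are confined to dense subgraphs, and they control an {\em excess} through its negative drift.

For us the excess is the number of degrees of freedom that the mask leaves in the matrix, and a mistake is the deletion of an edge that lowers the rank. The first task is to show that stresses are confined to dense subgraphs. A vertex-1 removal succeeds only if the random graph happens to contain one predicted edge, so a support with many vertices and few edges is very unlikely. It follows that almost every edge of the mask can be deleted without making a mistake.

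We then delete one edge, which leaves a deficient row. We repair this row by deleting a second edge and reattaching its column end. The move rarely raises the excess, and it often lowers the excess of a mask that is not completable. But it also preserves the distribution of the mask, so its average drift is zero. This forces the mask to be completable w.h.p.

Some other ingredients have precedents. Counting stresses over a finite field is in the spirit of Gallager's count of codewords \cite{Gal}. The passage from many linked pairs to a large rigid set is used for random graphs by Lew, Nevo, Peled and Raz \cite{LNPR}. Deducing uniqueness from the removability of vertices goes back to Tanigawa \cite{Tan} and, for matrices, to Jackson, Jord\'an and Tanigawa \cite{JJT}.

\subsection{Details}\label{details}
Let $m=kn_1=\ell n_2$ be the number of edges of $G$, let $d(x)$ be the degree of $x$ in $G$, and let $\Delta=\max\{k,\ell\}$. We assume throughout that $n$ is large. For a set of edges $K$ we write $e(K)$ for its size and $v(K)$ for the number of vertices that it meets.

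For a mask $H$ let $J(H)$ be the Jacobian of the map $p\mapsto(p_u\cdot p_w)_{uw\in E(H)}$. Its row $uw$ has $p_w$ in the $r$ positions belonging to $u$, has $p_u$ in those belonging to $w$, and is zero elsewhere. Let $\rk(H)$ be its rank at a generic $p$, and put
$$\nul(H)=|E(H)|-\rk(H),\qquad \ex(H)=r|V(H)|-r^2-\rk(H).$$
We call $\ex(H)$ the {\em excess}.

We use the following standard facts, see \cite{KTT}. The number $\rk(H)$ is the transcendence degree of the field $\Q(M_e:e\in E(H))$. The matrices of rank at most $r$ form an irreducible variety over $\Q$ of dimension $r|V(H)|-r^2$. Hence $\ex(H)\geq0$, with equality if and only if $H$ is finitely completable. In particular,
\begin{equation}\label{nul}
\nul(H)\geq |E(H)|-r|V(H)|+r^2.
\end{equation}

A {\em motion} of $H$ is a vector $(y_x)_{x\in V(H)}$ in the kernel of $J(H)$. That is, $y_x\in\mathbb{R}^r$ and
\begin{equation}\label{motion}
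y_u\cdot p_w+p_u\cdot y_w=0
\end{equation}
for every edge $uw$. For any $r\times r$ matrix $A$ there is a {\em trivial} motion, given by $y_u=Ap_u$ on rows and $y_w=-A^{T}p_w$ on columns. It satisfies \eqref{motion} for all pairs $u,w$. The excess is the dimension of the space of motions modulo the trivial ones. A row $u$ and a column $w$ are {\em linked} in $H$ if every motion satisfies \eqref{motion}, or equivalently if adding $uw$ does not raise the rank.

A {\em stress} of $H$ is a vector $\omega$ in the left kernel of $J(H)$. That is,
\begin{equation}\label{stress}
\sum_{x':\,xx'\in E(H)}\omega_{xx'}\,p_{x'}=0\qquad\text{for every vertex }x.
\end{equation}
Stresses form a space of dimension $\nul(H)$. An edge is {\em essential} if its deletion lowers the rank. Every stress vanishes on the essential edges, so deleting all of them leaves $\nul(H)$ unchanged.

By Bertrand's postulate we can fix a prime $q$ with
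\begin{equation}\label{q}
n\leq q^{r-1}\leq 4^{r-1}n.
\end{equation}
Fix distinct vectors $\bar p_x\in\F_q^r$, $x\in V$, each with first coordinate 1. These do not depend on $G$. A {\em $q$-stress} is a solution of \eqref{stress} over $\F_q$ with $\bar p$ in place of $p$. A minor of $J(H)$ that is nonzero at $\bar p$ is a nonzero polynomial over $\mathbb{Z}$, and so
\begin{equation}\label{special}
H\text{ has at least }q^{\nul(H)}\ q\text{-stresses}.
\end{equation}
No two of the $\bar p_x$ are parallel. So in a simple graph, every vertex that meets the support of a $q$-stress has degree at least 3 in that support.

For the counting arguments we use the configuration model. Each row receives $k$ points, each column receives $\ell$ points, and the $m$ row points are paired with the $m$ column points by a uniformly random bijection. The resulting multigraph is simple with probability bounded away from zero \cite{McK}, and given this it is distributed as $G$. So whatever holds w.h.p. in this model also holds w.h.p. for $G$.

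A {\em pattern} is a set $K$ of disjoint pairs, each consisting of a row point and a column point, together with a nowhere zero $q$-stress $\omega$ of the multigraph that $K$ defines. The next algorithm turns a pattern into a short record. We fix orderings of the vertices and of the points.

\medskip
\noindent\textbf{Algorithm} \textsc{Reduce}:
\begin{itemize}
\item[] Record the set of points used by $K$.
\item[] \textbf{While} $K$ has a cycle, perform an \textbf{edge removal}: delete an edge of a cycle. Record the set of pairs deleted in this way, with their weights.
\item[] \textbf{While} $K$ has an edge, perform a \textbf{vertex-1 removal}: take the first vertex $x$ of degree one and delete its edge $xx'$. Record only the index in $[\Delta]$ that says which of the points of $x'$ this edge used.
\end{itemize}

\begin{lem}\label{record}
The number of patterns with $a$ edges, $b$ non-isolated vertices and $c$ components on these vertices is at most $8^m\Delta^n(mq)^{a-b+c}$.
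\end{lem}
\begin{proof}
We first rebuild the pattern from its record. After the edge removals we know which points remain, and so we know the degree of every vertex. Thus we know the vertex $x$ of the next vertex-1 removal, and its remaining point. All other edges of $K$ at $x$ are already known, with their weights, so \eqref{stress} gives the vector $\omega_{xx'}\bar p_{x'}$. Its first coordinate is $\omega_{xx'}\neq0$. We therefore obtain $\bar p_{x'}$, and hence $x'$. The recorded index identifies the pair, and we continue in the same way.

It remains to count records. There are at most $4^m$ sets of points. The edge removals leave a spanning forest, so there are $a-b+c$ of them. Their row points can be chosen in at most $2^m$ ways, and then each has at most $mq$ choices of column point and weight. Finally, there are $b-c\leq n$ vertex-1 removals.
\end{proof}

\subsection{Repairing a deficient row}\label{repair}
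Suppose that $1/k+1/\ell\leq1/r$. This is equivalent to
\begin{equation}\label{kl}
k,\ell>r\quad\text{and}\quad (k-r)(\ell-r)\geq r^2.
\end{equation}
For Part (b) we will need to study $G$ with a vertex deleted. So we let $\G$ denote either $G$ or $G-z$ for a fixed vertex $z$, where the second choice is allowed only if $k,\ell\geq r+2$.

Choose a uniformly random ordered pair of distinct edges $e=uw'$, $f=u'w$ of $\G$, where $u,u'$ are rows. If neither $uw$ nor $u'w'$ is an edge of $G$, put
$$e^*=u'w',\qquad f^*=uw,\qquad G^*=G-e-f+e^*+f^*.$$
Otherwise call the move {\em idle} and put $(G^*,e^*,f^*)=(G,e,f)$. Define $\G^*$ from $G^*$ as $\G$ is defined from $G$, and let
$$H=\G-e,\qquad H^*=\G^*-e^*.$$
Unless the move is idle, $H^*=H-f+uw$. Thus the row $u$ is repaired and the row $u'$ becomes deficient.

The triple $(G,e,f)$ is uniformly distributed, and the map $(G,e,f)\mapsto(G^*,e^*,f^*)$ is an involution. So $H$ and $H^*$ have the same distribution, and
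\begin{equation}\label{zero}
\E(\ex(H^*)-\ex(H))=0.
\end{equation}

\subsection{Dense subgraphs and the drift of the excess}\label{mechanics}
We now state four lemmas. Their proofs are given in Section \ref{proofs}. Given a set of edges $K$, call a vertex {\em mixed} if it meets both an edge of $K$ and an edge of $G$ outside $K$.
\begin{lem}\label{sparse}
Let $k,\ell\geq3$.
\begin{enumerate}[(i)]
\item There is $c_0>0$ such that w.h.p. every nonempty $S\subseteq V$ with $|S|\leq c_0n$ spans fewer than $6|S|/5$ edges.
\item For every $0<\beta<1/2$ there is $\gamma=\gamma(\beta)>0$ such that w.h.p. every set $K$ with $\beta m\leq e(K)\leq(1-\beta)m$ has at least $\gamma n$ mixed vertices.
\end{enumerate}
\end{lem}
The second lemma makes precise the claim that stresses are confined to dense subgraphs.
\begin{lem}\label{count}
Let $k,\ell\geq3$, let $t=t(n)$ be real and let $\xi>0$ be fixed. Then w.h.p. the support of every nonzero $q$-stress of $G$ has at least $c_0n$ edges, and at most $q^{t+\xi n}$ nonzero $q$-stresses have a support $K$ with $e(K)-rv(K)\leq t$.
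\end{lem}
In the remaining two lemmas we assume that $1/k+1/\ell\leq1/r$, and we put
$$\sigma=m-rn=\Bigl(1-\frac rk-\frac r\ell\Bigr)m\geq0,\qquad \tau=\max\{0,\sigma-\Delta\}.$$
\begin{lem}\label{essential}
For every fixed $\delta>0$, w.h.p. every subgraph $G'$ of $G$ with $\nul(G')>\tau$ has fewer than $\delta m$ essential edges.
\end{lem}
Say that $G$ is {\em $\delta$-typical} if it has the properties in Lemmas \ref{sparse}(i) and \ref{essential}.
\begin{lem}\label{drift}
There is $\eta=\eta(r,k,\ell)>0$ such that for every fixed $\delta>0$, all large $n$ and every $\delta$-typical $G$,
$$\E(\ex(H^*)-\ex(H)\mid G)\leq 5\delta-\eta\,\I(\ex(\G)>0).$$
\end{lem}
These lemmas give the following:
\begin{lem}\label{finite}
If $1/k+1/\ell\leq1/r$ then $\pr(\ex(\G)>0)=o(1)$.
\end{lem}
\begin{proof}
Fix $\delta>0$. The mask is $\delta$-typical w.h.p., and $|\ex(H^*)-\ex(H)|\leq1$ always. So \eqref{zero} and Lemma \ref{drift} imply that
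$$0\leq5\delta-\eta\,\pr(\ex(\G)>0)+o(1).$$
The lemma follows because $\delta$ is arbitrary and $\eta$ does not depend on it.
\end{proof}
Taking $\G=G$, we see that $G$ is finitely completable w.h.p. Now delete $r^2$ random edges, one at a time. Before each deletion at most $r^2-1$ edges are missing, so by \eqref{nul} the current graph has nullity at least $\sigma+1>\tau$. If $G$ is $\delta$-typical, the next edge is therefore essential with probability at most $2\delta$. Thus the rank drops with probability at most $2r^2\delta+o(1)$, for every fixed $\delta>0$. This proves Part (a) of Theorem \ref{main}. Part (b) is proved in Section \ref{unique}.

\subsection{Below the threshold}
Let $K$ be a set of edges and let $d_K(x)$ be the degree of $x$ in $K$. Since $\sum_xd_K(x)/d(x)=(1/k+1/\ell)e(K)$, we have
\begin{equation}\label{identity}
e(K)-rv(K)=\Bigl(1-\frac rk-\frac r\ell\Bigr)e(K)-r\sum_{x:\,d_K(x)>0}\Bigl(1-\frac{d_K(x)}{d(x)}\Bigr).
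\end{equation}
Suppose now that $\theta=r/k+r/\ell-1>0$. Then $m=rn-\theta m<rn-r^2$, so $G$ is not finitely completable.

If $\min\{k,\ell\}\leq2$ then $G$ has no nonzero $q$-stress, because a support has minimum degree at least 3. Otherwise apply Lemma \ref{count} with $t=-\theta c_0n$ and $\xi=\theta c_0/2$. By \eqref{identity}, w.h.p. every nonzero $q$-stress has a support with $e(K)-rv(K)\leq t$, and there are at most $q^{t+\xi n}<1$ of these. In both cases \eqref{special} gives $\nul(G)=0$. This proves Part (c).

\section{Proofs of Lemmas \ref{sparse}, \ref{count}, \ref{essential} and \ref{drift}}\label{proofs}
In this section $k,\ell\geq3$, and so $3n/2\leq m\leq\Delta n$.

\subsection{Proof of Lemma \ref{sparse}}
We work in the configuration model.

(i) Suppose that a set $S$ of size $s\leq n/\Delta$ spans at least $6s/5$ edges. Then some $\lceil6s/5\rceil$ row points of $S$ are all paired with column points of $S$. The probability that such a set exists is at most
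$$\Bigl(\frac{3n}{s}\Bigr)^s2^{\Delta s}\Bigl(\frac{\Delta s}{n}\Bigr)^{6s/5}=\Bigl(C_0\Bigl(\frac sn\Bigr)^{1/5}\Bigr)^s,\qquad C_0=3\cdot2^\Delta\Delta^{6/5}.$$
Take $c_0=(2C_0)^{-5}$. For $s\leq c_0n$ the bound is at most $2^{-s}$, and for each fixed $s$ it tends to zero. So its sum over $s$ is $o(1)$.

(ii) Let $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Suppose that $e(K)=\alpha m$ with $\beta\leq\alpha\leq1-\beta$, and that fewer than $\gamma n$ vertices are mixed. Let $W$ be the set of points used by $K$. It is determined by the mixed vertices, their points in $W$, and the vertices all of whose points are in $W$. The number of rows of the last kind lies between $\alpha n_1-\gamma n$ and $\alpha n_1$, and similarly for columns. Since $n_1,n_2\geq n/\Delta$ and $h$ is uniformly continuous, there are at most
$$\exp\{nh(\alpha)+\phi(\gamma)n+o(n)\}$$
choices for $W$, where $\phi(\gamma)\to0$ as $\gamma\to0$, uniformly in $\alpha$.

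The row points of $W$ are paired with its column points with probability $\binom m{\alpha m}^{-1}\leq(m+1)\exp\{-mh(\alpha)\}$. Summing over the at most $m$ values of $\alpha$ and using $m\geq 3n/2$, we bound the probability of failure by
$$\exp\{-nh(\beta)/2+\phi(\gamma)n+o(n)\}.$$
This is $o(1)$ when $\gamma$ is small enough. \qed

\subsection{Proof of Lemma \ref{count}}
In the configuration model, let $N$ be the number of patterns $(K,\omega)$ such that $K$ is contained in the random pairing, has at most $1/c_0$ components, and satisfies $e(K)-rv(K)\leq t$. A given set of $a$ disjoint pairs is present with probability $(m-a)!/m!\leq(3/m)^a$. So by Lemma \ref{record},
$$\E(N)\leq\sum_{a,b,c}8^m\Delta^n(mq)^{a-b+c}\Bigl(\frac3m\Bigr)^a\leq24^m\Delta^n\sum_{a,b,c}(mq)^c\,q^{a-b}m^{-b},$$
where the sums are over $a\leq m$, $b\leq n$ and $c\leq1/c_0$ with $a-rb\leq t$.

By \eqref{q} and $m\geq n$, we have $m^{-b}\leq4^{(r-1)n}q^{-(r-1)b}$. The number of terms and the factor $(mq)^c$ are bounded by polynomials in $n$. Hence
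$$\E(N)\leq C^nq^{t}$$
for a constant $C=C(r,k,\ell)$. Since $q\to\infty$, Markov's inequality shows that w.h.p. $N\leq q^{t+\xi n}$.

Now suppose that $G$ is simple and has the property in Lemma \ref{sparse}(i). Let $K$ be the support of a nonzero $q$-stress. Each component of $K$ has minimum degree at least 3, so it has more than $c_0n$ vertices. Thus $K$ has at least $c_0n$ edges and at most $1/c_0$ components. If $e(K)-rv(K)\leq t$ then the $q$-stress is counted by $N$. \qed

\subsection{Proof of Lemma \ref{essential}}
We may assume that $\delta<1/2$. Let $\beta=\min\{\delta,c_0/\Delta\}$ and $\gamma_1=r\gamma(\beta)/\Delta$. Assume the conclusions of Lemma \ref{sparse}(ii) for this $\beta$, and of Lemma \ref{count} for $t=\sigma-\gamma_1n$ and $\xi=\gamma_1/2$.

Consider a nonzero $q$-stress whose support $K$ has at most $(1-\delta)m$ edges. We also have $e(K)\geq c_0n\geq\beta m$, so at least $\gamma(\beta)n$ vertices are mixed. Each of them contributes at least $1/\Delta$ to the sum in \eqref{identity}, and the first term on the right of \eqref{identity} is at most $\sigma$. Therefore $e(K)-rv(K)\leq t$. The number of such $q$-stresses is thus at most $q^{\sigma-\gamma_1n/2}<q^\tau$.

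Since $\tau$ is a nonnegative integer, a subgraph with at most $(1-\delta)m$ edges has at most $q^\tau$ $q$-stresses, counting zero. By \eqref{special} its nullity is at most $\tau$.

Now let $\nul(G')>\tau$. The edges of $G'$ that are not essential form a graph with the same nullity as $G'$, so there are more than $(1-\delta)m$ of them. \qed

\subsection{Proof of Lemma \ref{drift}}
We need two deterministic lemmas. Both assume \eqref{kl}, and that $G$ has the property in Lemma \ref{sparse}(i).
\begin{lem}\label{peel}
Every nonempty $S\subseteq V(\G)$ with $|S|\leq c_0n/2$ contains a vertex with at least $r$ neighbors in $V(\G)\setminus S$.
\end{lem}
\begin{proof}
Suppose that $S$ has no such vertex.

{\bf Case 1: $\G=G$.} Each row of $S$ has at least $k-r+1$ neighbors in $S$, and each column has at least $\ell-r+1$. By \eqref{kl}, both numbers are at least 2 and one of them is at least 3. So if $S$ spans $a$ edges then $|S|\leq a/2+a/3$. This contradicts Lemma \ref{sparse}(i).

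{\bf Case 2: $\G=G-z$.} Here $k,\ell\geq r+2$, so each vertex of $S$ has at least 3 neighbors in $S\cup\{z\}$. In particular $|S|\geq3$. If $z$ has no neighbor in $S$ then $S$ spans at least $3|S|/2$ edges. Otherwise $S\cup\{z\}$ spans at least $(3|S|+1)/2\geq6(|S|+1)/5$ edges. Both contradict Lemma \ref{sparse}(i).
\end{proof}

\begin{lem}\label{linked}
Let $\varepsilon=\min\{1/(3r^2),\,c_0/(6r)\}$. If at most an $\varepsilon$ fraction of the row--column pairs of $\G$ are not linked in $\G$, then $\ex(\G)=0$.
\end{lem}
\begin{proof}
Choose $r$ rows and $r$ columns of $\G$ independently and uniformly at random. With probability at least $2/3-o(1)$ they are distinct and all $r^2$ pairs among them are linked. Call a vertex {\em exceptional} if it fails to be linked to some chosen vertex on the other side. The expected number of exceptional vertices is at most $r\varepsilon n$, so with probability at least $2/3$ there are at most $3r\varepsilon n\leq c_0n/2$ of them. Fix a choice for which both events occur.

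Let $y$ be a motion of $\G$. Any $r$ of the vectors $p_x$ form a basis. So after subtracting a trivial motion we may assume that $y$ vanishes on the chosen rows. By \eqref{motion} it then vanishes on every column that is not exceptional, including the chosen columns. Hence it also vanishes on every row that is not exceptional.

Thus $S=\{x:y_x\neq0\}$ has size at most $c_0n/2$. By \eqref{motion} again, no vertex of $S$ has $r$ neighbors in $V(\G)\setminus S$. Lemma \ref{peel} gives $S=\emptyset$, so every motion is trivial.
\end{proof}

We now fix a $\delta$-typical $G$, and first check that $\nul(H)>\tau$ for every choice of $e$. If $\G=G$ then \eqref{nul} gives $\nul(H)\geq\sigma+r^2-1>\tau$. If $\G=G-z$ then it gives
$$\nul(H)\geq\sigma+r^2-(d(z)-r)-1.$$
When $\sigma>0$ it is linear in $n$, so $\tau=\sigma-\Delta$ and the bound exceeds $\tau$. When $\sigma=0$ we have $(k-r)(\ell-r)=r^2$ with both factors at least 2. Then $d(z)-r\leq r^2/2$, and the bound is at least $r^2/2-1>0=\tau$.

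Define three events:
\begin{itemize}
\item[] $\mathcal A$: the edge $f$ is essential in $H$;
\item[] $\mathcal B$: the move is idle;
\item[] $\mathcal C$: the row $u$ and the column $w$ are not linked in $\G$.
\end{itemize}
The excess never rises by more than one, and it does not change if $\mathcal B$ occurs. If $\mathcal A$ fails then $H-f$ has the same motions as $H$, so the excess does not rise. If $\mathcal A$ and $\mathcal B$ both fail and $\mathcal C$ occurs, then $u,w$ are not linked in $H-f\subseteq\G$, and the excess falls by one. So in every case
\begin{equation}\label{step}
\ex(H^*)-\ex(H)\leq2\,\I(\mathcal A)+\I(\mathcal B)-\I(\mathcal C).
\end{equation}

Given $e$, the edge $f$ is uniform among the at least $m-\Delta-1$ edges of $H$. Since $\nul(H)>\tau$ and $G$ is $\delta$-typical, $\pr(\mathcal A\mid G)\leq2\delta$. At most $2\Delta^2$ choices of $f$ make the move idle, so $\pr(\mathcal B\mid G)\leq\delta$ for large $n$.

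Finally, suppose that $\ex(\G)>0$. By Lemma \ref{linked}, at least $\varepsilon n_1n_2/2$ pairs are not linked in $\G$. Such a pair is not an edge, and $\G$ has no isolated vertices, so the pair is chosen as $(u,w)$ with probability at least $1/m^2$. Hence
$$\pr(\mathcal C\mid G)\geq\frac{\varepsilon n_1n_2}{2m^2}=\frac{\varepsilon}{2k\ell}.$$
Taking expectations in \eqref{step} proves the lemma with $\eta=\varepsilon/(2k\ell)$. \qed

\section{Uniqueness of the Completion}\label{unique}
In this section we prove Theorem \ref{main}(b), so $1/k+1/\ell\leq1/r$ and $k,\ell\geq r+2$. Fix a set $R_0$ of $r$ rows. Call a vertex $z$ {\em good} if $z\notin R_0$ and $\ex(G-z)=0$. We split the argument into two lemmas.
\begin{lem}\label{giant}
W.h.p. there is a connected set $U$ of good vertices with $|V\setminus U|\leq c_0n/2$.
\end{lem}
\begin{lem}\label{agree}
Suppose that $\ex(G)=0$ and that $U$ is a connected set of good vertices. Let $M=(p_u\cdot p_w)$ be generic and let $M'$ be a completion. Then there are vectors $p'_x\in\mathbb{C}^r$, $x\in V$, such that $M'=(p'_u\cdot p'_w)$ and $p'_x=p_x$ for all $x\in U$.
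\end{lem}
Here the dot product on $\mathbb{C}^r$ is bilinear. To deduce Part (b), assume that $\ex(G)=0$ and that $G$ has the properties in Lemmas \ref{sparse}(i) and \ref{giant}. All of this holds w.h.p. Given $M$ and $M'$, take $p'$ from Lemma \ref{agree} and let $S=\{x:p'_x\neq p_x\}$. Then $|S|\leq c_0n/2$.

If $S\neq\emptyset$, Lemma \ref{peel} gives $x\in S$ with $r$ neighbors $x_1,\ldots,x_r$ outside $S$. Since $M$ and $M'$ agree on the mask, $(p'_x-p_x)\cdot p_{x_i}=0$ for each $i$. This forces $p'_x=p_x$, a contradiction. So $S=\emptyset$ and $M'=M$.

\subsection{Proof of Lemma \ref{giant}}
Let $B$ be the set of vertices that are not good. By symmetry, $\pr(\ex(G-z)>0)$ depends only on whether $z$ is a row or a column. So Lemma \ref{finite} gives $\E|B|=o(n)$, and w.h.p. $|B|=o(n)$. Assume this, and assume Lemma \ref{sparse}(ii) with $\beta=\min\{1/4,\,c_0/(8\Delta)\}$.

For a union $U$ of components of $G-B$, let $K_U$ be the set of edges that meet $U$. Every vertex that is mixed for $K_U$ lies in $B$. Hence
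\begin{equation}\label{gap}
e(K_U)<\beta m\quad\text{or}\quad e(K_U)>(1-\beta)m.
\end{equation}
The first alternative holds for $U=\emptyset$. The second holds for $U=V\setminus B$, as $B$ spans $o(n)$ edges. Adding components one at a time, we find a single component $U$ with $e(K_U)>(1-2\beta)m\geq\beta m$. By \eqref{gap}, $e(K_U)>(1-\beta)m$.

A vertex outside $U\cup B$ meets no edge of $K_U$, so there are at most $2\beta m\leq c_0n/4$ such vertices. Therefore $|V\setminus U|\leq c_0n/4+|B|\leq c_0n/2$. \qed

\subsection{Proof of Lemma \ref{agree}}
The field generated by the entries of $M'$ contains the revealed entries of $M$, and these have transcendence degree $rn-r^2$. So $M'$ lies on no proper subvariety, defined over $\Q$, of the variety of matrices of rank at most $r$. In particular none of its $r\times r$ minors vanishes. Write $M'=(p'_u\cdot p'_w)$. Then any $r$ of the vectors $p'_x$ from the same side are independent.

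We may multiply all the row vectors by an invertible matrix and all the column vectors by its inverse transpose, without changing $M'$. So we may assume that $p'_u=p_u$ for $u\in R_0$.

For a vertex $z$, let $L_z$ be the algebraic closure in $\mathbb{C}$ of the field generated by the coordinates of the vectors $p_x$, $x\neq z$. The coordinates of $p_z$ are algebraically independent over $L_z$.

\medskip
\noindent\textbf{Claim 1} If $z$ is good then $p'_x\in L_z^r$ for every $x\neq z$.

\medskip
\noindent\textbf{Proof of Claim 1:} Delete the row or column $z$ from $M'$. The remaining entries generate a field of transcendence degree at most $r(n-1)-r^2$. This field contains the entries of $M$ revealed by $G-z$, which already have that transcendence degree, because $\ex(G-z)=0$. So the remaining entries of $M'$ are algebraic over the revealed ones, and they lie in $L_z$.

For a column $w\neq z$, the equations $p_u\cdot p'_w=M'_{uw}$, $u\in R_0$, now give $p'_w\in L_z^r$. For a row $u\neq z$, use the equations $p'_u\cdot p'_w=M'_{uw}$ for $r$ columns $w\neq z$. \qed

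\medskip
\noindent\textbf{Claim 2} If $z$ is good then there is an invertible matrix $A_z$ over $L_z$ such that $p'_x=A_zp_x$ for every neighbor $x$ of $z$. Moreover $p'_z=A_z^{-T}p_z$.

\medskip
\noindent\textbf{Proof of Claim 2:} Let $P$ and $P'$ be the $d(z)\times r$ matrices whose rows are the vectors $p_x$ and $p'_x$ respectively, as $x$ runs over the neighbors of $z$. Both have rank $r$, and by Claim 1 both have entries in $L_z$. Agreement on the mask says that $Pp_z=P'p'_z$.

If $\lambda\in L_z^{d(z)}$ and $\lambda^TP'=0$, then $(\lambda^TP)p_z=0$. The coordinates of $p_z$ are linearly independent over $L_z$, so $\lambda^TP=0$. The left kernels of $P$ and $P'$ have the same dimension, so they are equal. Hence $P'=PA_z^T$ for an invertible matrix $A_z$ over $L_z$. Finally, $Pp_z=PA_z^Tp'_z$ gives $p_z=A_z^Tp'_z$. \qed

\medskip
Now let $u$ be a good row and $w$ a good column, with $uw\in E(G)$. The matrix $A_u$ is determined by the equations $p'_x=A_up_x$ for $r$ neighbors $x\neq w$ of $u$. By Claim 1 applied to $w$, its entries therefore lie in $L_w$. So do the entries of $A_w^{-T}$. Claim 2 gives
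$$A_up_w=p'_w=A_w^{-T}p_w,$$
and since the coordinates of $p_w$ are linearly independent over $L_w$, we obtain $A_u=A_w^{-T}$.

As $U$ is connected, there is a single matrix $A$ with $A_u=A$ for all rows $u\in U$ and $A_w=A^{-T}$ for all columns $w\in U$. By Claim 2, $p'_u=A^{-T}p_u$ and $p'_w=Ap_w$ on $U$. Multiplying every row vector $p'_u$ by $A^T$ and every column vector $p'_w$ by $A^{-1}$ gives the required factorization. \qed

\section{Conclusions and open questions}
For a random mask with fixed row and column degrees, counting parameters gives the right answer: w.h.p. the rank is $\min\{m,rn-r^2\}$ for every $r\geq2$. The proof uses little algebra beyond the fact that a vertex of degree one in a stress identifies its own neighbor. The randomness of the mask does the rest.

Our proof of uniqueness leaves out the case $\min\{k,\ell\}=r+1$, and we expect the conclusion to hold there too. It would be interesting to let $r$ grow with $n$, and to treat tensors sampled along a random regular hypergraph. Finally, we have shown only that the completion is determined. We do not know whether it can be found in polynomial time from $2r$ entries in each row and column.

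\begin{thebibliography}{99}
\bibitem{AF} M. Anastos and A. Frieze, Finding perfect matchings in random cubic graphs in linear expected time, arXiv preprint, August 2018.
\bibitem{BJ} S. Bhojanapalli and P. Jain, Universal matrix completion, {\em Proceedings of the 31st International Conference on Machine Learning} (2014).
\bibitem{Gal} R. G. Gallager, {\em Low-Density Parity-Check Codes}, MIT Press, 1963.
\bibitem{GJJV} D. Garamv\"olgyi, B. Jackson, T. Jord\'an and S. Vill\'anyi, Sufficient conditions for bipartite rigidity, symmetric completability and hyperconnectivity of graphs, arXiv:2511.00298.
\bibitem{JJT} B. Jackson, T. Jord\'an and S. Tanigawa, Unique low rank completability of partially filled matrices, {\em Journal of Combinatorial Theory B} 121 (2016) 432--462.
\bibitem{JSS} B. Jackson, B. Servatius and H. Servatius, The 2-dimensional rigidity of certain families of graphs, {\em Journal of Graph Theory} 54 (2007) 154--166.
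\bibitem{KNN} G. Kalai, E. Nevo and I. Novik, Bipartite rigidity, {\em Transactions of the American Mathematical Society} 368 (2016) 5515--5545.
\bibitem{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs, {\em Proceedings of the 22nd IEEE Symposium on Foundations of Computer Science} (1981) 364--375.
\bibitem{KTT} F. J. Kir\'aly, L. Theran and R. Tomioka, The algebraic combinatorial approach for low-rank matrix completion, {\em Journal of Machine Learning Research} 16 (2015) 1391--1436; arXiv:1211.4116.
\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, Combinatorial sufficient conditions for graph rigidity and applications to random graphs, arXiv:2602.23713.
\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled and O. E. Raz, Sharp threshold for rigidity of random graphs, {\em Bulletin of the London Mathematical Society} 55 (2023) 490--501.
\bibitem{McK} B. D. McKay, Asymptotics for 0-1 matrices with prescribed line sums, in {\em Enumeration and Design}, Academic Press (1984) 225--238.
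\bibitem{Pel} Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711.
\bibitem{PBN} D. L. Pimentel-Alarc\'on, N. Boston and R. D. Nowak, A characterization of deterministic sampling patterns for low-rank matrix completion, {\em IEEE Journal of Selected Topics in Signal Processing} 10 (2016) 623--636.
\bibitem{SC} A. Singer and M. Cucuringu, Uniqueness of low-rank matrix completion by rigidity theory, {\em SIAM Journal on Matrix Analysis and Applications} 31 (2010) 1621--1641.
\bibitem{Tan} S. Tanigawa, Sufficient conditions for the global rigidity of graphs, {\em Journal of Combinatorial Theory B} 113 (2015) 123--140.
\end{thebibliography}
\end{document}
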